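\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Zp}{{\ZZ_{(p)}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\fq}{{\mathfrak{q}}}

\newcommand{\add}{{\operatorname{add}}}
\newcommand{\Gal}{{\operatorname{Gal}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\PI}{{\operatorname{PI}}}
\newcommand{\Res}{{\operatorname{Res}}}
\newcommand{\spin}[1]{\langle#1\rangle}

\let\eps=\epsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}

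\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Projective modules over localised group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every prime $p$ we determine the monoids which describe the direct sum
decompositions of finitely generated projective $\Zp G$-modules, where $G$ is
a finite group. The Krull--Schmidt theorem turns out to fail for these modules
in every way that is possible over a semilocal ring. This settles Roggenkamp's
Problem~4.55 of the Kourovka Notebook at all primes.
\end{abstract}

\maketitle


\section{Introduction}   \label{sec:intro}

Let $p$ be a prime, $\Zp$ the localisation of $\ZZ$ at $p$, and $G$ a finite
group. In 1973 Roggenkamp asked whether the Krull--Schmidt theorem holds for
projective $\Zp G$-modules \cite[Problem~4.55]{Kou}. It does hold over the
$p$-adic integers, while for non-projective $\Zp G$-lattices it has long been
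known to fail, see \cite[\S36]{CR}. Woods \cite{Wo74} showed that $\Zp G$ need
not be semiperfect, and Johnston and Rumynin \cite{JR25} characterised
semiperfectness when $p$ does not divide $|G|$. This does not decide
uniqueness of decompositions, and two forms of Roggenkamp's question are left
open in \cite[Problems~3 and~4]{JR25}: is every projective $\Zp G$-module, or
at least every finitely generated one, a direct sum of indecomposable modules
in a unique way?

For a finitely generated module $P$ let $\add(P)$ be the monoid, under direct
sum, of isomorphism classes of direct summands of the modules $P^n$, $n\ge1$.
It records all decompositions of these modules. Write $\NN=\{0,1,2,\ldots\}$
and call a submonoid of $\NN^t$ \emph{full} if it equals $\Lambda\cap\NN^t$ for
some subgroup $\Lambda\le\ZZ^t$.

\begin{thmA}   \label{thm:main}
 Let $p$ be a prime and $M$ a monoid. There exist a finite group $G$ and a
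 finitely generated projective $\Zp G$-module $P$ with $\add(P)\cong M$ if and
 only if $M$ is isomorphic to a full submonoid of some $\NN^t$.
\end{thmA}

By a theorem of Facchini and Herbera \cite{FH00} these are precisely the
monoids that arise from finitely generated projective modules over arbitrary
semilocal rings. Wiegand \cite{Wi01} realised them by finitely generated
modules over commutative Noetherian local rings. In both papers the ring is
built to fit the monoid. Theorem~\ref{thm:main} says that group rings over
$\Zp$, for any fixed $p$, already suffice. Here is a sample consequence.

\begin{corA}   \label{cor:lengths}
 Let $p$ be a prime and $n_1,\ldots,n_s\ge2$ integers. For some finite group
 $G$ there is a finitely generated projective $\Zp G$-module with exactly $s$
 decompositions into indecomposable summands, up to order and isomorphism, the
 $i$th of which has $n_i$ summands.
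\end{corA}

Without finite generation, even the existence of a decomposition fails.

\begin{thmA}   \label{thm:big}
 For every prime $p$ there exist a finite group $G$ and a countably generated
 projective $\Zp G$-module which is not a direct sum of indecomposable modules.
\end{thmA}

Theorem~\ref{thm:main} cannot be achieved with $p$-solvable groups (see
Proposition~\ref{prop:psolv}). Still, solvability does not restore uniqueness.

\begin{thmA}   \label{thm:solv}
 For every prime $p$ there exist a finite solvable group $G$ and pairwise
 non-isomorphic, finitely generated, indecomposable projective $\Zp G$-modules
 $X,Y,Z$ with $X\oplus Y\cong Z^p$.
\end{thmA}

We recall that a counter-example to uniqueness has been announced for the
single pair $G=3.\fA_7$, $p=5$, although we cannot give a reference. So we
claim no priority for the mere existence of a counter-example. That case, like
Theorem~\ref{thm:main}, is explained by the well-known fact that algebraic
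conjugates of projective characters need not be projective.
\vskip 1pc

In Section~\ref{sec:prelim} the problem is translated into character theory,
where induction from $p'$-subgroups lets us dispose of Schur indices.
Section~\ref{sec:seed} provides one suitable group for each prime, and
Theorems~\ref{thm:main} and~\ref{thm:big} are obtained from its wreath products
in Section~\ref{sec:wreath}. Section~\ref{sec:solv} contains the proof of
Theorem~\ref{thm:solv} and a counter-example to the criterion for
semiperfectness conjectured in \cite{JR25}.


\section{Preliminary reductions}   \label{sec:prelim}

Throughout, $\fp$ denotes a maximal ideal containing $p$ of the ring of all
algebraic integers. Each $\fp$ determines a set $\PI_\fp(G)$ of complex
characters of $G$, the projective indecomposable characters, and these are
linearly independent. The group $\Gal(\overline\QQ/\QQ)$ is transitive on the
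ideals $\fp$, and $\PI_{\sigma(\fp)}(G)=\sigma(\PI_\fp(G))$. We call the
$\NN$-linear combinations of $\PI_\fp(G)$ \emph{$\fp$-projective}, and we write
$\cT(G)$ for the monoid of characters which are $\fp$-projective for
all~$\fp$. For a ring $A$, the monoid of isomorphism classes of finitely
generated projective $A$-modules is denoted by $V(A)$.

Our first lemma is an instance of the standard local-global principle for
lattices.

\begin{lem}   \label{lem:glue}
 Let $F$ be a number field and $R$ the integral closure of $\Zp$ in $F$. Taking
 characters identifies $V(RG)$ with the monoid of those elements of $\cT(G)$
 that are afforded by $FG$-modules.
\end{lem}

\begin{proof}
The ring $R$ is a semilocal principal ideal domain. For a maximal ideal $\fq$
let $R_\fq\subset F_\fq$ be the completions. Projectivity and isomorphism of
$RG$-lattices can be tested over the $R_\fq$. Moreover, given an $FG$-module
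$W$ and a full $R_\fq G$-lattice in $F_\fq\otimes W$ for each $\fq$, their
intersection with $W$ is an $RG$-lattice having these completions. (See
\cite[\S\S4, 30 and~31]{CR}.) By \cite[Thm~34]{Se77}, the map from the
Grothendieck group of projective $R_\fq G$-modules to that of $F_\fq G$-modules
is a split injection. So $V(RG)$ embeds into $\cT(G)$.

Conversely let $\Phi\in\cT(G)$ be afforded by an $FG$-module $W$. For each
$\fq$, it is the character of a projective module over a finite extension of
$R_\fq$. By restriction of scalars, some positive multiple of $\Phi$ is the
character of a projective $R_\fq G$-module. Then so is $\Phi$, since the above
injection splits. Thus every $F_\fq\otimes W$ contains a projective full
lattice, and these glue to a projective $RG$-module with character $\Phi$.
\end{proof}

\begin{lem}   \label{lem:total}
 Let $n=|G|_{p'}$, $\zeta$ a primitive $n$th root of unity and $R=\Zp[\zeta]$.
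 Every $\fp$-projective character of $G$ is afforded over $\QQ(\zeta)$. In
 particular $V(RG)\cong\cT(G)$, and this is a direct factor of
 $V(\Zp[G\times C_n])$.
\end{lem}

\begin{proof}
The first claim is a classical observation going back to Fong. Let $\Phi$ be
$\fp$-projective. By Brauer's induction theorem, $\Phi$ is an integral linear
combination of characters $\Ind_N^G(\la\,\Res_N^G\Phi)$ with $N\le G$ nilpotent
and $\la\in\Irr(N)$ linear. The projective character $\la\,\Res_N^G\Phi$ is
induced from the Hall $p'$-subgroup of $N$, for which $\QQ(\zeta)$ is a
splitting field. So $\Phi$ is a difference of characters of
$\QQ(\zeta)G$-modules. Being a character, it is then afforded by such a module.

Now $V(RG)\cong\cT(G)$ by Lemma~\ref{lem:glue}. As $p$ does not divide $n$, the
ring $R$ is a direct factor of $\Zp C_n$, whence $RG$ is a direct factor of
$\Zp[G\times C_n]$.
\end{proof}

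We can already prove the easy half of Theorem~\ref{thm:main}.

\begin{lem}   \label{lem:necessary}
 For any finitely generated projective $\Zp G$-module $P$, the monoid $\add(P)$
 is isomorphic to a full submonoid of some $\NN^t$.
\end{lem}

\begin{proof}
Fix $\fp$. A rational valued $\fp$-projective character lies in $\cT(G)$. So by
Lemma~\ref{lem:glue}, $V(\Zp G)$ is the intersection of the free monoid on
$\PI_\fp(G)$ with the group of virtual characters of $\QQ G$-modules, and hence
is full. In a full monoid, $x$ is a summand of a multiple of $y$ exactly when
the support of $x$ is contained in that of $y$. So $\add(P)$ is cut out by the
vanishing of certain coordinates, and is again full.
\end{proof}

For the other half we bring the defining equations into a special shape.

\begin{lem}   \label{lem:shape}
 Let $M\ne0$ be a full submonoid of $\NN^t$. There are finite sets $E$ and
 $J=J^+\sqcup J^-$, and non-empty subsets $E_j\subseteq E$ for $j\in J$, such
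 that
 \begin{enumerate}
  \item[\rm(1)] $|E_j\cap E_k|\le1$ for all $j\in J^+$ and $k\in J^-$; and
  \item[\rm(2)] $M$ is isomorphic to the monoid of all $x\in\NN^J$ with
   $$\sum_{j\in J^+,\ \la\in E_j}x_j=\sum_{j\in J^-,\ \la\in E_j}x_j
     \qquad\text{for all }\la\in E.$$
 \end{enumerate}
\end{lem}

\begin{proof}
A subgroup of $\ZZ^t$ is defined by finitely many homogeneous linear equations
and congruences. A congruence can be written as $\sum a_ix_i\equiv0\pmod m$
with all $a_i\ge0$, and then replaced by the equation $\sum a_ix_i=my$ with a
new variable $y$. Next we introduce copies $x_i'$ of the variables, subject to
$x_i-x_i'=0$, and replace each multiple of a variable by a sum of distinct
copies. None of this changes the monoid of non-negative integral solutions up
to isomorphism. Hence $M\cong\{x\in\NN^s\mid Dx=0\}$ for a matrix $D=(d_{kj})$
with entries in $\{0,1,-1\}$ and without zero columns.

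Let $J^+$ be the set of column indices of $D$, let $J^-$ be the set of row
indices, and $E=J^-\times\{1,-1\}$. For $j\in J^+$ and $k\in J^-$ put
$$E_j=\{(i,d_{ij})\mid i\in J^-,\ d_{ij}\ne0\},\qquad E_k=\{(k,1),(k,-1)\}.$$
Then (1) holds. The equations in (2) for $(k,1)$ and $(k,-1)$ state that
$\sum_{d_{kj}=1}x_j$ and $\sum_{d_{kj}=-1}x_j$ both equal $x_k$, so (2) holds
as well.
\end{proof}


\section{Almost quasi-simple groups}   \label{sec:seed}

The construction starts from a character whose two projective indecomposable
summands depend on $\fp$.

\begin{prop}   \label{prop:seed}
 For every prime $p$ there exist a finite group $L$ and four distinct
 characters $a^+,a^-,c^+,c^-$ of $L$ such that
 \begin{enumerate}
  \item[\rm(1)] $a^++c^+=a^-+c^-$;
  \item[\rm(2)] $a^+,a^-\in\PI_\fp(L)$ for all $\fp$; and
  \item[\rm(3)] for each $\fp$ there is a sign $\eps(\fp)$ with
   $c^{\eps(\fp)}\in\PI_\fp(L)$, and both signs occur.
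 \end{enumerate}
\end{prop}

\begin{table}[htb]
\caption{The groups $L$}   \label{tab:seed}
$\begin{array}{c|ccccc}
 p& L& \chi_i& \psi_i& \rho& \rho'\\
\hline
 2& \fA_8& 45& 21& 14+28+35+70& 56+70\\
 3& M_{11}& 16& 10& 11+44+55& 55\\
 \ge5& 2.\fS_p& \spin{p-1,1}^\pm& \spin{p-2,2}^\pm& \spin{p}& 0\\
\end{array}$
\end{table}

\begin{proof}
Fix $\fp_0$. We claim that the group $L$ in Table~\ref{tab:seed} has distinct
irreducible characters $\chi_1,\chi_2,\psi_1,\psi_2$ and rational valued
characters $\rho,\rho'$ involving none of these, such that
\begin{enumerate}
 \item[(i)] $\chi_i+\rho$ and $\chi_i+\psi_i+\rho'$ lie in $\PI_{\fp_0}(L)$ for
  $i=1,2$; and
 \item[(ii)] the pairs $\{\chi_1,\chi_2\}$ and $\{\psi_1,\psi_2\}$ are Galois
  stable, and some Galois automorphism interchanges the members of exactly one
  of them.
\end{enumerate}
Granting this, set
$$a^+=\chi_2+\rho,\quad c^+=\chi_1+\psi_1+\rho',\quad
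  a^-=\chi_1+\rho,\quad c^-=\chi_2+\psi_1+\rho'.$$
Then (1) and (2) are clear. If $\sigma$ acts non-trivially on both pairs or on
neither, then $c^+\in\PI_{\sigma(\fp_0)}(L)$. Otherwise
$c^-\in\PI_{\sigma(\fp_0)}(L)$. This gives (3).

For $p\le3$ the table denotes characters by their degrees, and the two pairs
consist of the non-real irreducible characters of the stated degrees. The
decomposition matrices (see \cite{Atl,ModAtl}) show that the characters in (i)
belong to the projective covers of the simple modules of dimensions $4$
and~$20$ for $\fA_8$, and of the non-self-dual simple modules of dimensions $5$
and~$10$ for $M_{11}$. The fields of values of $\chi_i$ and $\psi_i$ are
$\QQ(\sqrt{-7})$ and $\QQ(\sqrt{-15})$ for $\fA_8$, and $\QQ(\sqrt{-11})$ and
$\QQ(\sqrt{-2})$ for $M_{11}$. So (ii) holds.

For $p\ge5$ let $L$ be a double cover of $\fS_p$, with spin characters labelled
by strict partitions. We induce from the $p'$-subgroup $2.\fS_{p-1}$. By the
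branching rule \cite[Ch.~10]{HH92} the characters $\spin{p-1}^\pm$ and
$\spin{p-2,1}$ yield the projective characters
$$\chi_1+\spin{p},\qquad\chi_2+\spin{p},\qquad\chi_1+\chi_2+\psi_1+\psi_2.$$
The degrees of $\spin{p}$, $\chi_i$ and $\psi_i$ are $2^{(p-3)/2}$ times $2$,
$p-2$ and $(p-1)(p-4)/2$ respectively, so they are prime to $p$. Hence these
characters lie in the unique faithful block of defect~$1$. Its inertial index
is $p-1$, so each of its projective indecomposable characters has just two
irreducible constituents. Since $\chi_1+\chi_2$ has degree prime to $p$, we
obtain (i) for a suitable numbering of the $\psi_i$.

By Schur's formulas \cite[Ch.~8]{HH92}, $\spin{p}$ is rational valued. For
$i=1,2$ the two characters $\spin{p-i,i}^\pm$ agree and are rational except on
elements of cycle type $(p-i,i)$. There they take opposite values $\pm z_i$
with $z_i^2=\delta\,i(p-i)/2$, for a sign $\delta$ not depending on $i$. Thus
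(ii) follows once $z_1/z_2$ is irrational. If it were rational, the coprime
integers $p-2$ and $(p-1)/2$ would be squares, say $u^2$ and $v^2$. From
$u^2+1=2v^2$ we see that $u$ is prime to~$3$. But then $3$ divides $u^2+2=p$,
a contradiction.
\end{proof}


\section{Wreath products}   \label{sec:wreath}

Let $L,a^\pm,c^\pm$ be as in Proposition~\ref{prop:seed} and put
$f=a^++c^+=a^-+c^-$. Let $E$, $J^\pm$ and $E_j$ be as in Lemma~\ref{lem:shape},
and let $M\subseteq\NN^J$ be the monoid defined in part~(2) of that lemma. We
write $\eps_j=\pm$ for $j\in J^\pm$.

Choose a prime $r\ne p$ and an elementary Abelian $r$-group $A$ of rank $|E|$,
and identify $E$ with a basis of the $\FF_r$-vector space $\Irr(A)$. Let $S_j$
be the affine span of $E_j$, and $S^\eps$ the union of the $S_j$ with
$j\in J^\eps$. Since $E$ is a basis, $S_j\cap S_k$ is the affine span of
$E_j\cap E_k$. So by Lemma~\ref{lem:shape}(1) we have
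$$S_j\cap E=E_j\quad\text{for all }j\in J,\qquad\text{and}\qquad
  S^+\cap S^-\subseteq E.$$
Each $S_j$ is a coset of a subgroup of $\Irr(A)$. Hence there are $B_j\le A$
and $\beta_j\in\Irr(B_j)$ with $\Ind_{B_j}^A(\beta_j)=\sum_{\la\in S_j}\la$.
Let $\Omega$ be the disjoint union of the $A$-sets $\Omega_j=A/B_j$, choose
points $\omega_j\in\Omega_j$, and set
$$G=L^\Omega\rtimes A.$$

Let $\theta=(\theta_\omega)_{\omega\in\Omega}$ be a family of characters of $L$
which is fixed by $B\le A$. Letting $B$ permute the tensor factors, we extend
$\bigotimes\theta_\omega$ to a character $\tilde\theta$ of $L^\Omega B$. Its
value at an element is the product of the values of the $\theta_\omega$ at the
cycle products of that element. In particular, $\tilde\theta$ is defined
without reference to $\fp$, and it is additive in $\theta_\omega$ whenever $B$
fixes $\omega$.

\begin{lem}   \label{lem:pim}
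 Assume that all $\theta_\omega$ lie in $\PI_\fp(L)$. Let $B$ be the stabiliser
 of $\theta$ in $A$ and $\beta\in\Irr(B)$. Then
 $\Ind_{L^\Omega B}^G(\tilde\theta\beta)\in\PI_\fp(G)$, and this character
 determines $\beta$ and the $A$-orbit of $\theta$.
\end{lem}

\begin{proof}
The character $\bigotimes\theta_\omega$ belongs to the projective cover of a
simple $L^\Omega$-module $W$ with inertia group $L^\Omega B$. As $B$ is an
Abelian $p'$-group, the modules affording the characters $\tilde\theta\beta$
are the projective covers of the $|B|$ distinct extensions of $W$ to
$L^\Omega B$. By Clifford theory these extensions induce to distinct simple
$G$-modules lying over the orbit of $W$. Induction from a normal subgroup of
index prime to $p$ preserves projective covers, and the lemma follows.
\end{proof}

Let $\theta^0$ be the $A$-stable family with constant value $a^{\eps_j}$ on
$\Omega_j$. For a character $g$ of $L$, let $\theta^{j,g}$ be obtained from
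$\theta^0$ by changing the entry at $\omega_j$ to $g$. For $\la\in\Irr(A)$ and
$j\in J$ we define
$$\Theta_\la=\tilde\theta^0\la,\qquad
  \Theta_j(g)=\Ind_{L^\Omega B_j}^G(\tilde\theta^{j,g}\beta_j).$$
Then $\Theta_j(g)$ is additive in $g$, and
$\Theta_j(a^{\eps_j})=\sum_{\la\in S_j}\Theta_\la$. If $g\ne a^{\eps_j}$, the
stabiliser of $\theta^{j,g}$ is $B_j$. So by Lemma~\ref{lem:pim}, for
$\eps=\eps(\fp)$ the characters
\begin{equation}   \label{eq:pims}
 \Theta_j(c^\eps),\quad\Theta_j(a^{-\eps_j})\quad(j\in J),\qquad
 \Theta_\la\quad(\la\in\Irr(A))
\end{equation}
are pairwise distinct elements of $\PI_\fp(G)$. Among them we single out
$$\cB^\eps=\{\Theta_j(c^\eps)\mid j\in J\}
  \cup\{\Theta_j(a^\eps)\mid j\in J^{-\eps}\}
  \cup\{\Theta_\la\mid\la\in S^\eps\setminus E\}.$$
Let $\cT_0=\NN\cB^+\cap\NN\cB^-$ be the monoid of those characters which are
$\NN$-linear combinations of $\cB^+$ and also of $\cB^-$. Clearly
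$\cT_0\subseteq\cT(G)$.

\begin{prop}   \label{prop:face}
 There is an isomorphism $\cT_0\to M$ sending a character to the family of
 coefficients of the $\Theta_j(c^+)$, $j\in J$, in its expansion in $\cB^+$.
 Moreover, if $\Phi,\Phi'\in\cT(G)$ and $\Phi+\Phi'\in\cT_0$, then
 $\Phi\in\cT_0$.
\end{prop}

\begin{proof}
For $x\in\QQ^J$ and $y\in\QQ^{\Irr(A)}$ put
$$\Psi(x,y)=\sum_{j\in J}x_j\Theta_j(f)-\sum_\la y_\la\Theta_\la,\qquad
  m^\eps_\la(x)=\sum_{j\in J^\eps,\ \la\in S_j}x_j.$$
Thus $M$ consists of the $x\in\NN^J$ with $m_\la^+(x)=m_\la^-(x)$ for all
$\la\in E$. Substituting $f=a^\eps+c^\eps$ we find, for either sign $\eps$,
\begin{equation}   \label{eq:expand}
 \Psi(x,y)=\sum_{j\in J}x_j\Theta_j(c^\eps)
  +\sum_{j\in J^{-\eps}}x_j\Theta_j(a^\eps)
  +\sum_\la\big(m_\la^\eps(x)-y_\la\big)\Theta_\la.
\end{equation}
For $x\in M$ define $y(x)_\la=m_\la^+(x)$ if $\la\in E$, and $y(x)_\la=0$
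otherwise. By~\eqref{eq:expand}, the map $x\mapsto\Psi(x,y(x))$ is an injective
homomorphism $M\to\cT_0$, and $x_j$ is the coefficient of $\Theta_j(c^+)$. We
show that it is onto.

Let $U$ be the $\QQ$-span of all $\Theta_j(f)$ and all $\Theta_\la$, and
$U^\eps$ the span of the $\Theta_j(a^\eps)$ with $j\in J^{-\eps}$. Replacing
each $\Theta_j(c^\eps)$ by $\Theta_j(f)$ in the list \eqref{eq:pims} is a
unitriangular change of basis, so the sum $U+U^++U^-$ is direct. Since
$\cB^\eps\subseteq U+U^\eps$, any $\Phi\in\cT_0$ lies in $U$, say
$\Phi=\Psi(x,y)$. Compare \eqref{eq:expand} with the expansion of $\Phi$ in
$\cB^\eps$. This shows that $x\in\NN^J$, and that
$$y_\la=m_\la^\eps(x)\qquad\text{if $\la\in E$ or $\la\notin S^\eps$}.$$
For $\la\in E$ this applies to both signs, whence $x\in M$ and
$y_\la=y(x)_\la$. For $\la\notin E$ there is a sign with $\la\notin S^\eps$,
because $S^+\cap S^-\subseteq E$, and then $y_\la=m_\la^\eps(x)=0$. So
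$y=y(x)$, as required.

For the last assertion let $\eps$ be a sign and choose $\fp$ with
$\eps(\fp)=\eps$. Both $\Phi$ and $\Phi'$ have non-negative coefficients with
respect to $\PI_\fp(G)$, and their sum only involves the subset $\cB^\eps$.
Hence $\Phi\in\NN\cB^\eps$.
\end{proof}

From now on let $n=|G|_{p'}$ and $R=\Zp[\zeta]$ be as in Lemma~\ref{lem:total}.
As $RG$ is a direct factor of $\Zp[G\times C_n]$, it is enough to find the
desired modules over $RG$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by Lemma~\ref{lem:necessary}. For the converse we
may assume that $M\ne0$ has the form given in Lemma~\ref{lem:shape}. Choose
$x\in M$ of maximal support, so that every element of $M$ is a summand of a
multiple of $x$. Let $\Phi\in\cT_0$ correspond to $x$. By
Proposition~\ref{prop:face}, the summands in $\cT(G)$ of the multiples of
$\Phi$ are exactly the elements of $\cT_0$. By Lemma~\ref{lem:total}, $\Phi$ is
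the character of a projective $RG$-module $P$, and $\add(P)\cong\cT_0\cong M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lengths}]
Let $M$ be the monoid of those $\NN$-valued functions on
$\prod_i\{1,\ldots,n_i\}$ which have the form $t\mapsto\sum_ih_i(t_i)$ with
integer valued functions $h_i$. It is full. By moving constants we may arrange
that $h_2,\ldots,h_s$ have minimum $0$, and then $h_1\ge0$. So $M$ is generated
by the characteristic functions $u_{ik}$ of the sets $\{t\mid t_i=k\}$. None of
these sets contains another, so the $u_{ik}$ are the indecomposable elements of
$M$. Two of the sets meet if they belong to different indices $i$. Hence the
only decompositions of the constant function~$1$ are $1=\sum_ku_{ik}$ for
$1\le i\le s$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For Theorem~\ref{thm:big} we need two results on infinitely generated modules.
By Whitehead \cite{Wh80}, every idempotent ideal of a Noetherian ring is the
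trace ideal of a countably generated projective module. By P\v r\'\i hoda
\cite{Pr07} and Herbera--P\v r\'\i hoda \cite{HP10}, a countably generated
projective module over a semilocal Noetherian ring is determined by the vector
$v\in(\NN\cup\{\infty\})^t$ of multiplicities of the simple modules in its
quotient by the radical. Furthermore, the vectors that occur are the solutions
of a finite system of conditions $\sum a_iv_i=\sum b_iv_i$ and
$\sum a_iv_i\in m\NN\cup\{\infty\}$, with coefficients in $\NN$.

\begin{proof}[Proof of Theorem~\ref{thm:big}]
First note that any countably generated indecomposable projective $RG$-module
is finitely generated. Otherwise its vector $v$ has an infinite entry, since
the module is $R$-free and the radical of $RG$ is nilpotent modulo $p$.
Replacing the finite entries of $v$ by $0$ gives another solution $v'\ne0$ of
the above system, and $v=v+v'$ contradicts indecomposability. So if a countably
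generated projective $RG$-module is a direct sum of indecomposable ones, then,
as $RG$ is Noetherian, its trace ideal is that of a finitely generated
projective module. By Whitehead's theorem it now suffices to find an idempotent
ideal which is not of this kind.

We carry out the construction for the sets $E_j$ obtained, as in the proof of
Lemma~\ref{lem:shape}, from
$$D=\begin{pmatrix}1&-1&0\\1&-1&-1\end{pmatrix}.$$
Here every element of $M$ has third coordinate zero, and each $\la\in E$ lies
in sets $E_j$ of both signs. Let $\Xi^\eps$ be the sum of the elements of
$\cB^\eps$. We claim that $\Xi^\eps$ has the same irreducible constituents as
$\Xi=\sum_j\Theta_j(f)$. By \eqref{eq:expand}, every element of $\cB^\eps$ is
contained in $\Xi$, and $\Xi$ is a sum of such elements and of characters
$\Theta_\la$ with $\la\in E$. For $\la\in E$ choose $j\in J^{-\eps}$ with
$\la\in E_j$. Then $\Theta_\la$ is contained in $\Theta_j(a^{-\eps})$, hence in
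$\Theta_j(f)=\Theta_j(c^\eps)+\Theta_j(a^\eps)$, and hence in $\Xi^\eps$. This
proves the claim.

Let $F=\QQ(\zeta)$, and let $e\in FG$ be the central idempotent belonging to
the set of constituents of the $F$-valued character $\Xi$. For each maximal
ideal $\fq$ of $R$ choose $\fp$ above it. The residue field of $R_\fq$ is a
splitting field for $G$, so there is a projective $R_\fq G$-module with
character $\Xi^{\eps(\fp)}$. Its trace ideal $I_\fq$ is idempotent, and by the
claim it is a full lattice in $eF_\fq G$. Thus the $I_\fq$ are the completions
of an idempotent ideal $I$ of $RG$.

Suppose that $I$ is the trace ideal of a finitely generated projective module,
with character $\Phi$. Finitely generated projective $R_\fq G$-modules with the
same trace ideal have the same indecomposable summands. So for each chosen
$\fp$, the character $\Phi$ is a linear combination of $\cB^{\eps(\fp)}$ with
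all coefficients positive. Both signs occur among the chosen ideals, since
$\PI_\fp(L)$ consists of $F$-valued characters and so depends only on
$\fp\cap R$. Hence $\Phi\in\cT_0$, and by Proposition~\ref{prop:face} it gives
an element of $M$ with all coordinates positive. There is no such element.
\end{proof}


\section{Solvable groups}   \label{sec:solv}

For $p$-solvable groups, algebraic conjugation causes no trouble.

\begin{prop}   \label{prop:psolv}
 Let $G$ be $p$-solvable and $P$ a finitely generated projective
 $\Zp G$-module. Then $\add(P)\cong\Lambda\cap\NN^t$ for some $t$ and some
 subgroup $\Lambda$ of finite index in $\ZZ^t$.
\end{prop}

\begin{proof}
By the Fong--Swan theorem \cite[Thm~38]{Se77}, the irreducible Brauer
characters of $G$ are those restrictions of characters to the $p$-regular
elements which are not a sum of two non-zero such restrictions. So they do not
depend on $\fp$, and neither does the dual basis $\PI_\fp(G)$. Thus the Galois
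group permutes $\PI_\fp(G)$. By Lemma~\ref{lem:glue}, $V(\Zp G)$ is a full
submonoid of the free monoid on the orbit sums, and it contains a positive
multiple of each of them. Now argue as in Lemma~\ref{lem:necessary}.
\end{proof}

For instance, the monoid defined by $x_1+x_2=x_3+x_4$ has rank three and four
extremal rays, so it does not occur for $p$-solvable groups. The obstruction
that remains comes from the Schur indices $m(\chi)$ over $\QQ$. Recall that a
rational valued character $\Phi$ is afforded by a $\QQ G$-module if and only if
$m(\chi)$ divides $\langle\Phi,\chi\rangle$ for all $\chi\in\Irr(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Choose a prime $\ell\equiv1\pmod{3p}$. Let $H=C\rtimes\langle h\rangle$, where
$|C|=\ell$ and $h$ has order $p(\ell-1)$ and induces an automorphism of $C$ of
order $\ell-1$. For $p$ odd let $K=Q\rtimes T$, where $Q$ is extra-special of
order $p^3$ and exponent $p$, and $T$ has order~$2$ and inverts $Q/Z(Q)$. For
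$p=2$ let $K=Q\rtimes T=\operatorname{SL}_2(3)$, with $|T|=3$. Let $G$ be the
central product of $H$ and $K$ in which $\langle h^{\ell-1}\rangle$ is
identified with $Z_0=Z(Q)$. We determine the monoid of finitely generated
projective $\Zp G$-modules without non-zero $C$-fixed points. It is a direct
factor of $V(\Zp G)$.

The non-trivial linear characters of $C$ are conjugate under $H$. Let $\gamma$
be one of them; its inertia group in $G$ is $C\times K$. So the projective
characters of $G$ lying over $\gamma$ are the characters
$\Phi_\nu=\Ind_{C\times T}^G(\gamma\times\nu)$, with $\nu$ a character of $T$.
Now $\Phi_\nu$ is rational valued exactly when $\nu$ is, that is, when
$\nu=a1_T+b\tau$ with $a,b\in\NN$, where $\tau$ is the sum of the non-trivial
linear characters of $T$.

The irreducible characters of $G$ over $\gamma$ are the products
$\xi_\mu\eta$, where $\mu\in\Irr(Z_0)$,
$\xi_\mu=\Ind_{C\times Z_0}^H(\gamma\times\mu)$, and $\eta\in\Irr(K)$ lies over
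$\mu$. We have
$\langle\Phi_\nu,\xi_\mu\eta\rangle=\langle\nu,\Res_T^K\eta\rangle$. If $\mu=1$
then $\xi_\mu$ is afforded over $\QQ$ and $m(\eta)=1$, so $m(\xi_\mu\eta)=1$
and no condition arises.

Let $\mu\ne1$ and put $z=\mu(h^{\ell-1})$, a primitive $p$th root of unity. The
simple component of $\QQ H$ belonging to $\xi_\mu$ is the cyclic algebra
$(\QQ(z,\zeta_\ell)/\QQ(z),z)$, where $\zeta_\ell$ is a primitive $\ell$th root
of unity. Its class in the Brauer group has order dividing $p$. A unit of
$\QQ_\ell$ which is a norm from $\QQ_\ell(\zeta_\ell)$ is congruent to $1$
modulo $\ell$, so $z\in\QQ_\ell$ is not a norm. As index and exponent agree
over number fields, the algebra has index $p$ over every finite extension of
$\QQ(z)$ that embeds into $\QQ_\ell$. Hence $m(\xi_\mu\eta)=p$ whenever
$m(\eta)=1$ and $\QQ(\eta)$ embeds into $\QQ_\ell$.

For $p$ odd there are two characters $\eta$ over $\mu$. They have degree $p$,
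field of values $\QQ(z)$ and value $\pm1$ on the involution of $T$. So $1_T$
and $\tau$ occur in $\Res_T^K\eta$ with the coprime multiplicities $(p\pm1)/2$,
which shows $m(\eta)=1$. The resulting conditions say that $p$ divides
$a(p\pm1)/2+b(p\mp1)/2$, that is, $a\equiv b\pmod p$.

For $p=2$ there are three characters $\eta$ over $\mu$. The rational one gives
multiplicity $2b$, and it imposes no condition since rational valued characters
have Schur index at most~$2$. The other two have field of values
$\QQ(\sqrt{-3})\subset\QQ_\ell$ and contain $1_T$ once, so $m(\eta)=1$. They
give multiplicity $a+b$, which therefore has to be even.

In all cases, Lemma~\ref{lem:glue} shows that our monoid is
$\{(a,b)\in\NN^2\mid a\equiv b\pmod p\}$. Its indecomposable elements $(p,0)$,
$(0,p)$ and $(1,1)$ yield $X$, $Y$ and $Z$.
\end{proof}

We end with semiperfectness. The ring $\Zp G$ is semiperfect if and only if
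every projective indecomposable $\FF_pG$-module lifts to $\Zp G$
\cite[Prop.~1.4]{JR25}. By Lemma~\ref{lem:glue} this happens if and only if the
character $\Phi$ of each projective indecomposable module over the $p$-adic
integers is rational valued, with $\langle\Phi,\chi\rangle$ divisible by
$m(\chi)$ for all $\chi\in\Irr(G)$. This answers \cite[Problem~6]{JR25}.
Conjecture~9 of \cite{JR25} predicts a different criterion, namely that every
finitely generated projective $\FF_pG$-module should have the same composition
factors as the reduction of some $\QQ G$-module. That condition is not
sufficient.

\begin{exmp}
Let $p=2$ and let $G=C_3\rtimes C_4$ be the dicyclic group of order~$12$. The
two simple $\FF_2G$-modules are reductions of rational representations of the
quotient $\fS_3$, so the conjectured condition holds. The projective cover of
the $2$-dimensional one has character $\Ind_{C_3}^G(\gamma)$ with $\gamma\ne1$.
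This contains the faithful irreducible character of $G$ exactly once, and that
character has Schur index~$2$. So $\ZZ_{(2)}G$ is not semiperfect.
\end{exmp}


\end{document}
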